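\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\gb}{\nabla}
\newcommand{\Zahl}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\vtt}{\vartheta}
\newcommand{\kpg}{\kappa_g}
\newcommand{\Proj}{{\sf P}}
\newcommand{\Pkk}{\Proj_{\kappa,2\kappa}}
\newcommand{\LQ}{{\sf Q}}
\newcommand{\LD}{{\sf D}}
\newcommand{\EV}{{\sf E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mom}[2]{\bigl\langle #1\bigr\rangle_{#2}}
\newcommand{\Mom}[2]{\Bigl\langle #1\Bigr\rangle_{#2}}

\begin{document}

\title[The exact Batchelor--Howells--Townsend law]
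{The exact Batchelor--Howells--Townsend law\\ at any amplitude and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive tracer with a steady source $g$, carried by an incompressible velocity $u$ on the $d$-torus, obeys $\dy_t\tht+u\cdot\gb\tht=\Delta\tht+g$.
Batchelor, Howells and Townsend (1959) predicted that its spectrum at large wavenumbers $\kappa$ is $d^{-1}\GG\kappa^{-4}E(\kappa)$, where $E$ is the velocity spectrum and $\GG$ is the mean of $|\gb\tht|^2$.
We prove this law, including its constant, for random velocities with independent Fourier modes.
It holds almost surely on shells of unit width, and a directional version holds in the mean for each single mode.
The dimension $d\ge2$ and the amplitude are arbitrary, and $E(\kappa)\propto\kappa^{-2h-1}$ with any $h>-1$.
This range of $h$ is optimal and contains the Kolmogorov case, where we obtain the $\kappa^{-17/3}$ law.
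For time-dependent velocities we determine the factor by which the law is modified.
\end{abstract}

\maketitle

\section{Introduction and Setup}\label{s:intro}

A tracer $\tht(x,t)$ that is supplied by a steady source $g(x)$ and carried by a given incompressible flow $u(x,t)$ obeys
\begin{equation}\label{q:dtht}
   \dy_t\tht + u\cdot\gb\tht = \Delta\tht + g.
\end{equation}
Our subject is its spectrum in the inertial--diffusive range, where the wavenumber is so large that diffusion outweighs advection.
There Batchelor, Howells and Townsend \cite{bht:59} (BHT) balanced $|k|^2\tht_k$ against the $k$th mode of $-u\cdot\gb\tht$, treating the factor $\gb\tht$ as slowly varying and independent of the small scales of $u$.
In $d$ dimensions their argument gives
\begin{equation}\label{q:bht}
   T(\kappa)\simeq\frac{\GG}{d}\,\kappa^{-4}E(\kappa).
\end{equation}
Here $T$ and $E$ are the spectra of $\tht^2$ and $|u|^2$, the dissipation $\GG$ is the spatial mean of $|\gb\tht|^2$, and $\simeq$ means that the ratio tends to $1$ as $\kappa\to\infty$.
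With Kolmogorov's $E\propto\kappa^{-5/3}$ this is the $\kappa^{-17/3}$ law; see \cite{chasnov:91,yeung-sreenivasan:13} for simulations.
Kraichnan \cite{kraichnan:68} treated velocities that are white in time, for which the moment equations close.
The rigorous results on Batchelor's $\kappa^{-1}$ spectrum, such as \cite{bbps:22,liss-mattingly:26}, concern the opposite regime of weak diffusion.

The mathematical study of \eqref{q:bht} is due to Jolly and Wirosoetisno, who take $u$ with independent random modes and $E\propto U^2\kappa^{-2h-1}$.
They treated small $U$ for $d=2$ and $h>0$ in \cite{jw:20}, and for $d=3$ and $h>\frac12$ in \cite{jw:23}.
In \cite{jw:24} they allowed large $U$ for static two-dimensional velocities with $h>1$ (or $h=1$ with an ultraviolet cutoff), at wavenumbers above a multiple of $\|u\|_\infty^2$.
In each of these papers the expected spectrum is computed for a first iterate.
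The remainder is bounded by the same power of $\kappa$ with a small prefactor, so the stated bounds do not identify the limit of $\kappa^4T/E$ for a given flow.
The Kolmogorov case $d=3$, $h=\frac13$ is not covered even for small $U$, and is singled out in \cite{jw:24} as requiring new ideas.

Here we prove \eqref{q:bht} for the actual solution, with a relative error that decays as a power of $\kappa$.
The law holds almost surely on shells of unit width, and it has a version for each single mode.
The dimension and the amplitude are arbitrary.
The only condition on the slope is $h>-1$, which is also necessary.
For static velocities the estimates are uniform in $U$, and when $h\ge0$ the law on dyadic shells sets in at $\kappa=U^{1+\eps}$ rather than $U^2$ (Theorem~\ref{t:static}).
For time-dependent velocities the right-hand side of \eqref{q:bht} acquires an explicit factor, whose Taylor series is the correction proposed in \cite{jw:20} (Theorem~\ref{t:vt}).
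Independence of the modes is essential to our proof, which therefore does not apply to Navier--Stokes velocities.

As in \cite{jw:24}, we compare $\tht$ with a tracer that does not feel the small scales of $u$.
To bound the remainder, we regard $\tht_k$ as a function of the random phases and apply the Poincar\'e inequality, expressing the derivatives through an adjoint solution.
This device comes from stochastic homogenisation \cite{naddaf-spencer:98,gloria-otto:11}.
Two observations make it effective here.
First, translation invariance forces the phase average of $\tht_k$ to be negligible.
Second, the low modes of the adjoint solution are themselves high modes of other solutions, and this closes a bootstrap with no smallness condition.
We split $u\cdot\gb\tht$ by frequency in the manner of paradifferential calculus \cite{bony:81,gip:15}.

\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

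We work on $\Tor^d=(\Real/2\pi\Zahl)^d$, $d\ge2$, with normalised Lebesgue measure, norms $\|\cdot\|_q$ and inner product $(\cdot,\cdot)$.
Put $e_k(x)=\ex^{\im k\cdot x}$ and $f_k=(f,e_k)$; the dot product is bilinear.
The functions $u$, $g$ and $\tht$ have zero mean, and $\|f\|_{H^{-1}}^2=\sum_{k\ne0}|k|^{-2}|f_k|^2$.
We write $\Proj_{\kappa,\kappa'}$ for the projection onto the modes $\kappa\le|k|<\kappa'$, and $f^{<\kappa}=\Proj_{1,\kappa}f$, $f^{\ge\kappa}=\Proj_{\kappa,\infty}f$.
For a random variable $X$ we put $\langle X\rangle_p=(\EV|X|^p)^{1/p}$.

The velocity is $u=\sum_{k\ne0}u_ke_k$ with $k\cdot u_k=0$ and $u_{-k}=\bar u_k$.
Let $\Zahl^d_+$ contain one point from each pair $\pm k\ne0$, and let $\Pi_k$ be the orthogonal projection of $\Real^d$ onto $k^\perp$.
For some $h>-1$, $U\ge1$ and positive constants $c_0$ and $c_p$, we assume:
\begin{itemize}
\item[(V1)] the $u_k$, $k\in\Zahl^d_+$, are independent, and $\ex^{\im\phi}u_k$ has the same law as $u_k$ for every real $\phi$;
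\item[(V2)] $\langle u_k\rangle_p\le c_pU|k|^{-h-d/2}$ for every $p\in[2,\infty)$;
\item[(V3)] $\EV|j\cdot u_k|^2=c_0U^2|k|^{-2h-d}\,|\Pi_kj|^2/(d-1)$ for every $j\in\Real^d$.
\end{itemize}
Thus $\EV|u_k|^2=c_0U^2|k|^{-2h-d}$.
Isotropic Gaussian fields with this spectrum qualify.
So does the model of \cite{jw:20}, whose streamfunction has modes $U|k|^\beta\ex^{\im\phi_k}$; it is the case $d=2$, $h=-\beta-2$.
The normalisation $U\ge1$ is no restriction, since a weak velocity can be described by $U=1$ and a small $c_0$.

The antisymmetric matrix $\psi_{il}=\Delta^{-1}(\dy_iu_l-\dy_lu_i)$ satisfies
\begin{equation}\label{q:psi}
   u\cdot\gb f=\gb\cdot(\psi\gb f).
\end{equation}
Its Fourier series, summed over dyadic shells, converges uniformly almost surely; see \eqref{q:Mu}.
We use \eqref{q:psi} to interpret \eqref{q:dtht} when $h\le0$, where $u$ need not be a function.

The source $g\ne0$ is real and deterministic, with $g_k=0$ for $|k|\ge\kpg$.
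Random sources independent of $u$, as in \cite{jw:20}, are covered by conditioning.
We put
\begin{equation}
   \gamma=\min\{1,h+1\},\qquad \ell=\max\{\kpg,U^{1/\gamma}\},\qquad
   a=U\kappa^{-h-d/2-2}.
\end{equation}
On the dyad $\kappa\le|k|<2\kappa$, the quantity $|k|^{-4}\EV|u_k|^2$ is comparable to $a^2$.
The BHT prediction for $|\tht_k|^2$ is the random variable
\begin{equation}
   B_k=\GG_k\,|k|^{-4}\,\EV|u_k|^2,\qquad\text{where}\quad
   \GG_k=\frac{\|\Pi_k\gb\tht\|_2^2}{d-1}.
\end{equation}
With $\GG=\|\gb\tht\|_2^2$, the symmetries of $\Zahl^d$ give, for every finitely supported radial weight $w$,
\begin{equation}\label{q:sym}
   \sum\nolimits_k w(|k|)\,\GG_k=\frac{\GG}{d}\sum\nolimits_k w(|k|).
\end{equation}
Finally, $T(\kappa)$ and $E(\kappa)$ denote the sums of $|\tht_k|^2$ and of $\EV|u_k|^2$ over $\kappa\le|k|<\kappa+1$.

\section{Static Velocity}\label{s:static}

When $u$ does not depend on time, the steady tracer solves
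\begin{equation}\label{q:stat}
   L\tht:=-\Delta\tht+u\cdot\gb\tht=g.
\end{equation}
Since $\psi$ is bounded and antisymmetric, the Lax--Milgram lemma gives a unique zero-mean solution in $H^1$.
Whatever the size of $u$, we have the energy estimates
\begin{equation}\label{q:energy}
   \|\gb L^{-1}f\|_2\le\|f\|_{H^{-1}}
   \quad\text{and}\quad
   \|\gb L^{-1}\gb\cdot F\|_2\le\|F\|_2,
\end{equation}
and the same for $L^*=-\Delta-u\cdot\gb$.
In particular $0<\GG\le\GG_0:=\|g\|_{H^{-1}}^2$.

\begin{theorem}\label{t:static}
Let $u$ satisfy {\rm(V1)--(V3)} with $h>-1$, and let $\tht$ solve \eqref{q:stat}.
For every $\eps>0$ and $p<\infty$ there are constants $\kappa_0$ and $C$, independent of $U$ and $g$, with the following property.
If $\kappa\ge\kappa_0$ and $\rho:=\kappa^\eps(\ell/\kappa)^\gamma\le1$, then
\begin{equation}\label{q:dyad}
   \Mom{\frac{\|\Pkk\tht\|_2^2}{d^{-1}\GG\;\EV\|\Pkk\Delta^{-1}u\|_2^2}-1}{p}\le C\rho.
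\end{equation}
Moreover, for every non-empty set $A\subset\{k\in\Zahl^d:\kappa\le|k|<2\kappa\}$ and every $k$ in this dyad,
\begin{align}
   &\Mom{\frac1{\GG\,\#A}\sum_{k\in A}\bigl(|\tht_k|^2-B_k\bigr)}{p}
	\le Ca^2\Bigl(\rho+\frac{\kappa^\eps\ell^{d/2}}{(\#A)^{1/2}}\Bigr),\label{q:set}\\
   &\bigl|\EV|\tht_k|^2-\EV B_k\bigr|\le C\rho\,a^2\,\EV\GG.\label{q:mode}
\end{align}
Consequently, for fixed $U$ and $g$, and with $\nu=\min\{\gamma,(d-1)/2\}$,
\begin{align}
   &T(\kappa)=\frac{\GG}{d}\,\kappa^{-4}E(\kappa)\bigl[1+O(\kappa^{\eps-\nu})\bigr]
	\quad\text{almost surely as }\mathbb{N}\ni\kappa\to\infty,\label{q:as}\\
   &\EV|\tht_k|^2=\EV\GG_k\;|k|^{-4}\,\EV|u_k|^2\bigl[1+O(|k|^{\eps-\gamma})\bigr]
	\quad\text{as }|k|\to\infty.\label{q:moderel}
\end{align}
\end{theorem}

For $d=3$ and $h=\frac13$, \eqref{q:as} is the $\kappa^{-17/3}$ law with the constant $\GG/3$ of \cite{bht:59} and relative error $O(\kappa^{\eps-1})$.
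For the model of \cite{jw:20}, with any $U>0$ and any $\beta<-1$, the Borel--Cantelli lemma and \eqref{q:dyad} give, along integer $\kappa$,
\begin{equation}
   \|\Pkk\tht\|_2^2\simeq\pi\,\GG\,\frac{4^\beta-1}{2\beta}\,U^2\kappa^{2\beta}\quad\text{almost surely.}
\end{equation}
Theorem~1 of \cite{jw:20} gives this expression, with $\GG_0$ in place of $\GG$, for the expected spectrum of the first iterate when $\beta<-2$.
The two constants do differ.
Indeed $(g,\tht)=\GG$ implies $\GG_0-\GG=\|\gb(\tht+\Delta^{-1}g)\|_2^2$, which is almost surely positive because $\tht$ has infinitely many non-zero modes by \eqref{q:as}.

The condition $h>-1$ cannot be relaxed.
For any $h$, a weak limit of solutions with truncated velocities satisfies $\|\gb\tht\|_2^2\le\GG_0$.
BHT scaling means that $\|\Pkk\gb\tht\|_2^2$ is of order $\kappa^{-2h-2}$, and this is summable over dyads only if $h>-1$.

By \eqref{q:dyad}, the law holds for $\kappa\ge\ell^{1+\eps'}$, for any $\eps'>0$, with an error that is small when $\kappa$ is large.
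For $h\le0$ this matches the classical transition wavenumber $U^{1/(1+h)}$ up to the $\eps'$.
For $h>0$ it does not, and we do not know whether it can be improved.
Heuristically, sweeping by the largest eddies competes with diffusion until $\kappa$ exceeds $U$.

Because the constants do not depend on $g$, the bandwidth limit can be removed.
If $0\ne g\in H^s$ with $s>h$, apply \eqref{q:dyad} to the source $g^{<\kappa^{1-\sigma}}$, with $\sigma>0$ small and $\eps<\sigma\gamma$.
By \eqref{q:energy}, the rest of $g$ changes $\GG$ by $o(1)$ and $\|\Pkk\tht\|_2$ by $o(\kappa^{-h-2})$.
The ratio in \eqref{q:dyad} therefore still tends to $1$ almost surely along integer $\kappa$.

\medskip

We now fix the notation for the proof.
Let $\delta\in(0,\gamma/2)$ be small, depending only on $d$, $h$ and $\eps$.
The letter $\mu$ always denotes one of $1,2,4,\dots$, and $\lambda$ is the largest such number not exceeding $\kappa^{1-\delta}$.
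Put
\begin{equation*}
   \alpha=\gamma-\delta\in(0,1),\qquad \omega=(\ell/\kappa)^\gamma,\qquad b=U\kappa^{-h-d/2}=\kappa^2a.
\end{equation*}
We write $X\lesssim Y$ for $X\le C\kappa^{c\delta}Y$, where $c$ depends only on $d$ and $h$.
Constants $C$ may also depend on $\eps$, on the constants in (V2)--(V3), and on the orders $p$ and $n$ of moments and derivatives.
Moment bounds are asserted for every finite $p$.
We choose $\delta$ so that $c\delta\le\eps/2$ in each of the finitely many places where $\lesssim$ occurs.
Since $\kappa^{-1}\le\omega\le\kappa^{-\eps}$, for $\kappa\ge\kappa_0$ we have
\begin{equation}\label{q:scales}
   U\le\ell\le\lambda\le\kappa/2,\qquad U\lambda^{-\alpha}\lesssim\omega,\qquad U\lambda^{-\alpha}\le1.
\end{equation}

It suffices to prove \eqref{q:dyad}--\eqref{q:mode} for the truncated velocity $u^{<N}$, with $N\ge4\kappa$ a power of two and constants independent of $N$.
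Indeed, the corresponding solutions converge to $\tht$ in $H^1$ by \eqref{q:energy}, and we can use Fatou's lemma and bounded convergence.
We thus assume that $u$ has finitely many modes, so that all functions below are smooth.
Condition (V3) will be used only for modes $|m|<4\kappa$.

Let $\LQ_\mu$ be the Fourier multiplier $\varphi(k/\mu)$, where $\varphi$ is smooth and radial, $0\le\varphi\le1$, $\varphi=1$ for $|\xi|\le\frac12$ and $\varphi=0$ for $|\xi|\ge1$.
Put $\LD_\mu=\LQ_{2\mu}-\LQ_\mu$.
We show in the Appendix that there is a random $M\ge1$, with $\langle M\rangle_p\le C$, such that for all $\mu$, all $n\ge1$ and $q\in\{2,\infty\}$,
\begin{align}
   &\mu^{-1}\|u^{<\mu}\|_\infty+\|\psi^{\ge\mu}\|_\infty+\mu^{-n}\|\gb^n\psi^{<\mu}\|_\infty\le CUM\mu^{-\alpha},\label{q:Mu}\\
   &\|\LD_\mu(u\cdot\gb f)\|_q\le CUM\mu^{1-\alpha}\|\gb f\|_q,\label{q:prod}\\
   &u_*:=\sup\nolimits_{|m|\ge\lambda}|u_m|\lesssim Mb.\label{q:ustar}
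\end{align}
The same $M$ serves for $u^{<\lambda}$.
Powers of $M$ will be removed from moments by H\"older's inequality, at the price of increasing $p$.

By (V1), the law of $u$ is unchanged if we multiply each $u_m$ with $|m|\ge\lambda$ by $\ex^{\im\phi_m}$, where $\phi_{-m}=-\phi_m$ and the $\phi_m$, $m\in\Zahl^d_+$, are new independent uniform phases.
We do so, and continue to call the result $u$.
Let $\EV'$ be the average over these phases alone.
For a smooth function $X$ of the phases, put $|\dy_\phi X|^2=\sum_m|\dy X/\dy\phi_m|^2$.
The Poincar\'e inequality (see the Appendix) states that
\begin{equation}\label{q:poin}
   \mom{X-\EV'X}{p}\le C\mom{|\dy_\phi X|}{p},\qquad p\ge2.
\end{equation}
For a vector field $F$ we have $\int(\dy u/\dy\phi_m)\cdot F=\im u_m\cdot F_{-m}-\im u_{-m}\cdot F_m$.
Parseval's identity then gives
\begin{equation}\label{q:bessel}
   \Bigl(\sum\nolimits_m\Bigl|\int\frac{\dy u}{\dy\phi_m}\cdot F\Bigr|^2\Bigr)^{1/2}\le\sqrt2\,u_*\|F\|_2.
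\end{equation}

Finally, let $\Theta$ solve \eqref{q:stat} with $u^{<\lambda}$ in place of $u$, so that $\Theta$ is independent of $u^{\ge\lambda}$.
For $\kappa\le|k|<2\kappa$ we define
\begin{equation}\label{q:vtt}
   \vtt_k=-|k|^{-2}(u^{\ge\lambda}\cdot\gb\Theta)_k,
\end{equation}
and we put
\begin{equation}\label{q:Lam}
   \GG'=\|\gb\Theta\|_2^2,\qquad
   \Lambda=\sum\nolimits_j\min\{1,|j|/\kappa\}\,|j|^2|\Theta_j|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:static}]
We use Lemmas~\ref{t:low}--\ref{t:rem} below.
Let $\Sigma_k=\EV(|\vtt_k|^2\mid u^{<\lambda})$.
Lemma~\ref{t:lead}, applied conditionally on $u^{<\lambda}$, gives $\langle|\vtt_k|^2/\GG'\rangle_p\lesssim a^2$.
Together with \eqref{q:low2} it also gives
\begin{equation}\label{q:aux1}
   \Mom{\frac1{\GG'}\sum_{k\in A}\bigl(|\vtt_k|^2-\Sigma_k\bigr)}{p}\lesssim a^2\ell^{d/2}(\#A)^{1/2}.
\end{equation}
By Lemma~\ref{t:rem} and the Cauchy--Schwarz inequality,
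\begin{equation}\label{q:aux2}
   \mom{(|\tht_k|^2-|\vtt_k|^2)/\GG'}{p}\lesssim a^2\omega.
\end{equation}

We compute $\Sigma_k$ from \eqref{q:lead1}.
If $|j|\le\kappa/2$, then $|k-j|\ge\lambda$, and (V3) gives
\begin{equation}\label{q:lip}
   \bigl|\EV|j\cdot u_{k-j}|^2-\EV|j\cdot u_k|^2\bigr|\le Cb^2|j|^2\,|j|/\kappa.
\end{equation}
For the other $j$ we use $\EV|j\cdot u_m|^2\lesssim b^2|j|^2$, valid for all $|m|\ge\lambda$.
Since $B_k=|k|^{-4}\sum_j|\tht_j|^2\,\EV|j\cdot u_k|^2$, we obtain
\begin{equation}\label{q:aux3}
   |\Sigma_k-B_k|\lesssim a^2\bigl[\Lambda+\|\gb(\tht-\Theta)\|_2\,(\|\gb\tht\|_2+\|\gb\Theta\|_2)\bigr].
\end{equation}
By Lemma~\ref{t:low}, the right-hand side is $\lesssim a^2M^2\omega\,\GG'$, and $\GG'\le CM^2\GG$.
Hence \eqref{q:aux1}, \eqref{q:aux2} and \eqref{q:aux3} prove \eqref{q:set}.
Taking $A$ to be the whole dyad, and using \eqref{q:sym} and $(\ell/\kappa)^{d/2}\le\omega$, we get \eqref{q:dyad}.

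As $\EV|\vtt_k|^2=\EV\Sigma_k$, the same bounds show that $\EV|\tht_k|^2-\EV B_k=\EV(\GG X)$ for some $X$ with $\langle X\rangle_p\lesssim a^2\omega$.
By \eqref{q:low1} and Jensen's inequality, $\GG\le\GG_0\le CU^2\,\EV\GG$.
Therefore $\langle\GG\rangle_{1+\delta}\le(CU^2)^\delta\,\EV\GG\lesssim\EV\GG$, and H\"older's inequality gives \eqref{q:mode}.

Now fix $U$ and $g$.
For each $k'\in\Zahl^{d-1}$ with $|k'|<\kappa$, the shell $\kappa\le|k|<\kappa+1$ contains a point $(k_1,k')$.
It therefore has at least $\kappa^{d-1}/C$ points.
Then \eqref{q:as} follows from \eqref{q:set} with large $p$, \eqref{q:sym}, Markov's inequality and the Borel--Cantelli lemma.

For \eqref{q:moderel} it remains to bound $\EV\GG_k$ from below.
Fix a unit vector $\xi$, and let $A$ consist of those $k$ in the dyad with $|\Pi_k\xi|\ge\frac12$.
On the event $\Pi_\xi\gb\tht=0$ we have $\tht_k=0$ and $B_k\ge a^2\GG/C$ for all $k\in A$.
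Letting $\kappa\to\infty$ in \eqref{q:set} shows that this event is null.
The continuous function $\xi\mapsto\EV\|\Pi_\xi\gb\tht\|_2^2$ is thus positive on the sphere, and so has a positive minimum.
\end{proof}

The first lemma says that $\Theta$ is close to $\tht$, and that its gradient is concentrated at wavenumbers of order at most $\ell$.

\begin{lemma}\label{t:low}
We have $\|\gb(\tht-\Theta)\|_2\lesssim M\omega\|\gb\Theta\|_2$, and
\begin{align}
   &\GG\le CM^2\GG',\qquad \GG'\le CM^2\GG,\qquad \GG_0\le CU^2M^2\min\{\GG,\GG'\},\label{q:low1}\\
   &\|\gb\Theta\|_\infty\lesssim M^{d/\gamma}\ell^{d/2}\|\gb\Theta\|_2,\qquad \Lambda\lesssim M\omega\,\GG'.\label{q:low2}
\end{align}
\end{lemma}

\begin{proof}
We have $L(\tht-\Theta)=-\gb\cdot(\psi^{\ge\lambda}\gb\Theta)$, and a similar identity with the two problems exchanged.
By \eqref{q:energy},
\begin{equation*}
   \|\gb(\tht-\Theta)\|_2\le\|\psi^{\ge\lambda}\|_\infty\min\{\|\gb\tht\|_2,\|\gb\Theta\|_2\}.
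\end{equation*}
With \eqref{q:scales} and \eqref{q:Mu}, this proves the first claim and the first two bounds in \eqref{q:low1}.
The third follows from $g=-\gb\cdot((I-\psi)\gb\tht)$, its analogue for $\Theta$, and $\|\psi\|_\infty+\|\psi^{<\lambda}\|_\infty\le CUM$.

Suppose that $-\Delta w\pm u\cdot\gb w=f$.
Summing \eqref{q:prod} over the blocks from $\mu$ onwards gives, for $q\in\{2,\infty\}$,
\begin{equation}\label{q:high}
   \|\gb(1-\LQ_\mu)w\|_q\le\|\gb\Delta^{-1}(1-\LQ_\mu)f\|_q+C_*UM\mu^{-\alpha}\|\gb w\|_q.
\end{equation}
The same holds with $u^{<\lambda}$ in place of $u$.
Take $w=\Theta$ and $f=g$, so that the first term on the right vanishes for $\mu\ge2\kpg$.
Let $\mu$ be the smallest such value with $C_*UM\mu^{-\alpha}\le\frac12$.
Then
\begin{equation*}
   \|\gb\Theta\|_\infty\le2\|\gb\LQ_\mu\Theta\|_\infty\le C\mu^{d/2}\|\gb\Theta\|_2
   \quad\text{and}\quad \mu\lesssim M^{2/\gamma}\ell,
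\end{equation*}
which is the first bound in \eqref{q:low2}.

Taking $q=2$ in \eqref{q:high} gives $\|\gb\Theta^{\ge\mu}\|_2\le CM\ell^\gamma\mu^{-\alpha}\|\gb\Theta\|_2$ for $\mu\ge2\kpg$.
For smaller $\mu$ this bound is trivial.
Since $\min\{1,x\}\le x^\alpha$, we conclude that
\begin{equation*}
   \Lambda\le C\GG'\sum\nolimits_\mu(\mu/\kappa)^\alpha\min\{1,M^2\ell^{2\gamma}\mu^{-2\alpha}\}
	\le CM\ell^\gamma\kappa^{-\alpha}\GG'.\qedhere
\end{equation*}
\end{proof}

Next we treat the leading term, in a form that can be reused in \S\ref{s:vt}.
We need the Marcinkiewicz--Zygmund inequality: for independent centred $X_m$ and $p\ge2$,
\begin{equation}\label{q:mz}
   \mom{\textstyle\sum_mX_m}{p}\le C\bigl(\textstyle\sum_m\langle X_m\rangle_p^2\bigr)^{1/2}.
\end{equation}
It remains valid for sums over $\Zahl^d$ in which only the pairs $(X_m,X_{-m})$ are independent.

\begin{lemma}\label{t:lead}
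Let $v=v^{\ge\lambda}$ be a velocity with finitely many modes satisfying {\rm(V1)--(V2)}, and let $f$ be smooth and deterministic.
For $\kappa\le|k|<2\kappa$ put $z_k=-|k|^{-2}(v\cdot\gb f)_k$.
Then
\begin{align}
   &\EV|z_k|^2=|k|^{-4}\sum\nolimits_j|f_j|^2\,\EV|j\cdot v_{k-j}|^2,\qquad \langle z_k\rangle_p\lesssim a\|\gb f\|_2,\label{q:lead1}\\
   &\Mom{\sum_{k\in A}\bigl(|z_k|^2-\EV|z_k|^2\bigr)}{p}\lesssim a^2(\#A)^{1/2}\|\gb f\|_2\|\gb f\|_\infty.\label{q:lead2}
\end{align}
\end{lemma}

\begin{proof}
Insert the phases $\phi_m$ into $v$, and define $v_*$ as in \eqref{q:ustar}.
We have $z_k=-\im|k|^{-2}\sum_m f_{k-m}\,(k-m)\cdot v_m$.
Also $\EV'\ex^{\im(\phi_m-\phi_{m'})}=0$ for $m\ne m'$, including $m'=-m$.
This gives the identity in \eqref{q:lead1}, and \eqref{q:mz} gives the bound.

Let $Y=\sum_{k\in A}|z_k|^2$ and $H=\sum_{k\in A}|k|^{-2}z_ke_k$.
Then
\begin{equation*}
   \frac{\dy Y}{\dy\phi_m}=-2\,\mathrm{Re}\int\frac{\dy v}{\dy\phi_m}\cdot\bar H\,\gb f.
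\end{equation*}
By \eqref{q:bessel}, $|\dy_\phi Y|\le Cv_*\kappa^{-2}Y^{1/2}\|\gb f\|_\infty$.
By \eqref{q:lead1}, $\langle Y\rangle_p\lesssim a^2\,\#A\,\|\gb f\|_2^2$.
Thus \eqref{q:poin} bounds $\langle Y-\EV'Y\rangle_p$ by the right-hand side of \eqref{q:lead2}.

It remains to compare $\EV'Y$ with $\EV Y$.
We have
\begin{equation*}
   \EV'Y=\sum\nolimits_mX_m,\qquad X_m=\sum_{k\in A}|k|^{-4}|f_{k-m}|^2\,|(k-m)\cdot v_m|^2,
\end{equation*}
and $\langle X_m\rangle_p\lesssim a^2\sum_{k\in A}|k-m|^2|f_{k-m}|^2$.
By Young's convolution inequality, the last sum has $\ell^2$ norm in $m$ at most $(\#A)^{1/2}\|\gb f\|_2^2$.
Applying \eqref{q:mz} to $X_m-\EV X_m$ completes the proof.
\end{proof}

The main step is to show that the remainder is smaller than the leading term in every mode.

\begin{lemma}\label{t:rem}
For $\kappa\le|k|<2\kappa$ we have $\mom{(\tht_k-\vtt_k)/\|\gb\Theta\|_2}{p}\lesssim a\omega$.
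\end{lemma}

\begin{proof}
{\em Step 1: phase averages.}
Let $f=f^{<\lambda}$ be deterministic and let $w=L^{-1}f$.
We claim that, for every $n$,
\begin{equation}\label{q:avg}
   |\EV'w_k|\le C\kappa^{-n\delta}\|f\|_{H^{-1}}\,\EV'M^n.
\end{equation}
For $y\in\Real^d$, let $w^y$ be the solution with source $f(\cdot+y)$ and velocity $u^{<\lambda}(\cdot+y)+u^{\ge\lambda}$.
Then $w^y(\cdot-y)$ is the solution with source $f$ and velocity $u^{<\lambda}+u^{\ge\lambda}(\cdot-y)$.
This last translation only shifts each $\phi_m$ by $-m\cdot y$, so
\begin{equation}\label{q:shift}
   \EV'w^y_k=\ex^{\im k\cdot y}\,\EV'w_k.
\end{equation}
Let $\dy$ denote differentiation in the direction $k/|k|$, and let $w^{(n)}$ be the $n$th such derivative of $w^y$ with respect to $y$ at $y=0$.
By \eqref{q:shift}, $|k|^n|\EV'w_k|\le\EV'\|\gb w^{(n)}\|_2$.
Differentiating the equation for $w^y$ gives
\begin{equation*}
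   Lw^{(n)}=\dy^nf-\sum_{i=1}^n\binom ni\gb\cdot\bigl(\dy^i\psi^{<\lambda}\,\gb w^{(n-i)}\bigr).
\end{equation*}
By \eqref{q:scales} and \eqref{q:Mu}, $\|\dy^i\psi^{<\lambda}\|_\infty\le CM\lambda^i$.
Then \eqref{q:energy} and induction give $\|\gb w^{(n)}\|_2\le C(M\lambda)^n\|f\|_{H^{-1}}$.
Since $\lambda/|k|\le\kappa^{-\delta}$, this proves \eqref{q:avg}.

{\em Step 2: the adjoint solution.}
Let $\zeta=(L^*)^{-1}e_k$, so that $w_k=(f,\zeta)$.
Differentiating $Lw=f$ with respect to a phase gives
\begin{equation}\label{q:sens}
   \frac{\dy w_k}{\dy\phi_m}=-\int\frac{\dy u}{\dy\phi_m}\cdot\bar\zeta\,\gb w.
\end{equation}
Put $\tilde\zeta=\zeta-|k|^{-2}e_k$, $\|\cdot\|_*=\|\cdot\|_\infty+\lambda^{-1}\|\gb\cdot\|_\infty$ and $Z_p=\langle\|\tilde\zeta\|_*\rangle_p$.
We show that
\begin{equation}\label{q:Z}
   Z_p\lesssim\omega\kappa^{-2}.
\end{equation}
We may assume that $p\ge d/\delta$.
Since $\LQ_\lambda e_k=0$,
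\begin{equation}\label{q:zsplit}
   \tilde\zeta=\LQ_\lambda\zeta-\Delta^{-1}(1-\LQ_\lambda)(u\cdot\gb\zeta).
\end{equation}
By \eqref{q:prod}, the last term has $\|\cdot\|_*$ norm at most $CUM\lambda^{-1-\alpha}\|\gb\zeta\|_\infty\lesssim M\omega\|\zeta\|_*$.

For the first term, let $K_x=\sum_{j\ne0}\varphi(j/\lambda)\,e_j(\cdot-x)$.
Then
\begin{equation*}
   \overline{\LQ_\lambda\zeta(x)}=(K_x,\zeta)=(L^{-1}K_x)_k
   \quad\text{and}\quad \|K_x\|_{H^{-1}}\lesssim\kappa^{d/2-1}.
\end{equation*}
We may thus apply Step~1 and \eqref{q:sens} with $f=K_x$.
By \eqref{q:bessel} and \eqref{q:energy}, $|\dy_\phi w_k|\le\sqrt2\,u_*\|\zeta\|_\infty\|K_x\|_{H^{-1}}$.
Moreover $b\kappa^{d/2-1}=U\kappa^{-h-1}\le\omega$.
Hence \eqref{q:poin}, together with \eqref{q:avg} for large $n$, gives
\begin{equation*}
   \sup\nolimits_x\mom{\LQ_\lambda\zeta(x)}{p}\lesssim\omega\mom{\|\zeta\|_\infty}{2p}+\kappa^{-3}.
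\end{equation*}
Bernstein's inequality gives $\|\LQ_\lambda\zeta\|_*\le C\lambda^{d/p}\|\LQ_\lambda\zeta\|_p$.
By Fubini's theorem, $\langle\|\LQ_\lambda\zeta\|_*\rangle_p$ therefore obeys the same bound.
Since $\|\zeta\|_*\lesssim\kappa^{-2}+\|\tilde\zeta\|_*$ and $\kappa^{-1}\le\omega$, \eqref{q:zsplit} yields
\begin{equation}\label{q:boot}
   Z_p\lesssim\omega\,(\kappa^{-2}+Z_{2p}).
\end{equation}

To start the bootstrap, apply \eqref{q:high} to $\zeta$, with $q=\infty$ and the smallest $\mu$ such that $C_*UM\mu^{-\alpha}\le\frac12$.
As $\|\gb\zeta\|_2\le1$, we get $\|\gb\zeta\|_\infty\le C(UM)^{d/\gamma}$.
Thus $Z_p\le C\kappa^{d/\gamma}$ for every $p$.
The coefficient of $Z_{2p}$ in \eqref{q:boot} is at most $C\kappa^{-\eps/2}$.
Iterating \eqref{q:boot} $n$ times, with $n\eps/2\ge d/\gamma+3$, proves \eqref{q:Z}.

{\em Step 3: conclusion.}
Since $\Theta$ does not depend on the phases, $\EV'\vtt_k=0$.
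By \eqref{q:vtt} and \eqref{q:sens} with $f=g$,
\begin{equation*}
   \frac{\dy(\tht_k-\vtt_k)}{\dy\phi_m}=-\int\frac{\dy u}{\dy\phi_m}\cdot\bigl(\bar\zeta\,\gb\tht-|k|^{-2}\bar e_k\gb\Theta\bigr).
\end{equation*}
It follows from \eqref{q:bessel} that
\begin{equation*}
   |\dy_\phi(\tht_k-\vtt_k)|\le\sqrt2\,u_*\bigl(\|\tilde\zeta\|_\infty\|\gb\tht\|_2+\kappa^{-2}\|\gb(\tht-\Theta)\|_2\bigr).
\end{equation*}
By \eqref{q:ustar}, \eqref{q:Z} and Lemma~\ref{t:low}, the right-hand side divided by $\|\gb\Theta\|_2$ has moments $\lesssim b\,\omega\kappa^{-2}=a\omega$.
By \eqref{q:avg} and \eqref{q:low1}, the moments of $\EV'\tht_k/\|\gb\Theta\|_2$ are at most $C\kappa^{1-n\delta}$, which is smaller still for large $n$.
The lemma now follows from \eqref{q:poin} with $X=(\tht_k-\vtt_k)/\|\gb\Theta\|_2$.
\end{proof}

\section{Time-dependent Velocity}\label{s:vt}

Now let each $u_k(t)$, $t\in\Real$, be a measurable stationary process.
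We assume (V2) and (V3) at each time, and (V1) for whole paths.
For independent modes, the rotation invariance in (V1) says precisely that the law of the field $u$ is invariant under spatial translations.
This is slightly more than is assumed in \cite{jw:20}, where the phases are only required to be uniform at each time.
We take time correlations of the form used there,
\begin{equation}\label{q:corr}
   \EV\,(j\cdot u_k(t))\overline{(j\cdot u_k(s))}=\Phi(\chi_k|t-s|)\;\EV|j\cdot u_k|^2,\qquad j\in\Real^d,
\end{equation}
where $\chi_k\ge0$ and $\Phi:[0,\infty)\to[-1,1]$ is continuous with $\Phi(0)=1$.
No regularity of the paths is needed.
Define
\begin{equation}
   \Psi(x)=\int_0^\infty\ex^{-s}\Phi(xs)\dd s
   \quad\text{and}\quad \Psi_k=\Psi(\chi_k/|k|^2).
\end{equation}
In this section $U$ and $g$ are fixed, and constants may depend on $U$, $\kpg$, $\|g\|_2$ and the exponent $\eta$ below.

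\begin{theorem}\label{t:vt}
Let $u$ be as above, with $h>-1$ and $\chi_k=\chi|k|^\eta$ for some $\chi\ge0$ and $\eta\in\Real$.
Almost surely, \eqref{q:dtht} has exactly one zero-mean solution in $L^\infty(\Real;L^2)\cap L^4_{\rm loc}(\Real;H^1)$.
This solution is stationary, and for each $t$ we have $\GG(t)>0$ almost surely.
For every $\eps>0$ and $p<\infty$, all large $\kappa$, all $t$, and all $A$ and $k$ as in Theorem~\ref{t:static},
\begin{align}
   &\Mom{\frac1{\#A}\sum_{k\in A}\bigl(|\tht_k(t)|^2-\Psi_kB_k(t)\bigr)}{p}
	\le Ca^2\kappa^\eps\bigl(\kappa^{-\gamma}+(\#A)^{-1/2}\bigr),\label{q:tset}\\
   &\bigl|\EV|\tht_k(t)|^2-\Psi_k\,\EV B_k(t)\bigr|\le Ca^2\kappa^{\eps-\gamma}.\label{q:tmode}
\end{align}
If instead the rates $\chi_k$ are arbitrary subject to $\chi_k/|k|^2\to0$, the same conclusions hold with $\Psi_k$ replaced by $1$ and with $o(a^2)$ added to the right-hand sides.
\end{theorem}

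Any other solution on a half-line, with the same local regularity, approaches this one in $L^2$ at the rate $\ex^{-t}$.
Expectations for the stationary solution therefore correspond to the limits $t\to\infty$ taken in \cite{jw:20}.

Suppose that $\eta\le2$.
Then $\Psi_k$ is bounded below for large $|k|$: it tends to $1$ if $\eta<2$, and equals $\Psi(\chi)$ if $\eta=2$, which is positive by Bochner's theorem.
Arguing as for \eqref{q:as}, we find that for each $t$, almost surely,
\begin{equation}
   T(\kappa,t)=\frac{\GG(t)}{d}\,\Psi(\chi\kappa^{\eta-2})\,\kappa^{-4}E(\kappa)\bigl[1+O(\kappa^{\eps-\nu})\bigr].
\end{equation}
For smooth $\Phi$ with bounded derivatives, $\Psi(x)$ has the asymptotic expansion $\sum_n\Phi^{(n)}(0)x^n$ as $x\to0$.
This is the correction series proposed in \cite{jw:20} for the first iterate.
By \eqref{q:tset}, its terms with $n(2-\eta)<\gamma$ are present in the dyadic spectrum of $\tht$ itself.

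For Ornstein--Uhlenbeck modes, as simulated in \cite{holzer-siggia:94}, we have $\Psi(x)=1/(1+x)$.
If $\chi>0$ and $2<\eta<2+\gamma$, the main term then still dominates the error on dyads.
The factor $\kappa^{-4}$ in \eqref{q:bht} is in this case replaced by $\chi^{-1}\kappa^{-2-\eta}$.

\medskip

We keep the notation of \S\ref{s:static}.
We may assume $\eps<\gamma$, so that \eqref{q:scales} holds for large $\kappa$, and now $\omega$ is a constant multiple of $\kappa^{-\gamma}$.
The bounds \eqref{q:Mu}--\eqref{q:ustar} hold at each time with a stationary $M(t)$, and the phase $\phi_m$ multiplies the whole path $u_m(\cdot)$.
Again we first take $u=u^{<N}$, with all constants independent of $N$.
Let $S(t,s)$ be the propagator of $\dy_t+L$ on zero-mean functions, and put
\begin{equation*}
   \tht(t)=\int_{-\infty}^tS(t,s)g\dd s.
\end{equation*}
Let $\Theta$ be defined in the same way from $u^{<\lambda}$.
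The role of the static velocity is played by
\begin{equation}\label{q:utilde}
   \tilde u_m=|m|^2\int_{-\infty}^0\ex^{r|m|^2}u_m(r)\dd r,
\end{equation}
and we redefine $\vtt_k=-|k|^{-2}(\tilde u^{\ge\lambda}\cdot\gb\Theta(0))_k$.
We shall twice use the inequality
\begin{equation}\label{q:log}
   \int_0^\infty|x\ex^{-xr}-y\ex^{-yr}|\dd r\le\min\{2,|\log(x/y)|\},\qquad x,y>0,
\end{equation}
which follows from $\int_0^\infty|x\,\dy_x(x\ex^{-xr})|\dd r=2/\ex$.

\begin{proof}[Proof of Theorem~\ref{t:vt}]
We use Lemmas~\ref{t:reg} and~\ref{t:trem} below.
Write $\tht^N$ for the solution with velocity $u^{<N}$; it is stationary, and $\|\tht^N(t)\|_2\le\|g\|_2$.
By \eqref{q:reg3}, as $N\to\infty$ through powers of two, $\tht^N$ converges almost surely in $L^4_{\rm loc}(\Real;H^1)$.
At each fixed time it converges in $H^1$, almost surely and in all moments.
By \eqref{q:Mu}, $\psi^{<N}\to\psi$ in $L^4_{\rm loc}(\Real;L^\infty)$.
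Hence $\dy_t\tht^N$ converges in $L^2_{\rm loc}(\Real;H^{-1})$, and the limit $\tht$ solves \eqref{q:dtht}.

If $w$ is the difference of two solutions, then $\psi\gb w\in L^2_{\rm loc}(\Real;L^2)$, so the energy identity is valid.
It gives $\|w(t)\|_2\le\ex^{-(t-s)}\|w(s)\|_2$, and uniqueness follows on letting $s\to-\infty$.

The function $t\mapsto(\tht(t),g)$ is locally absolutely continuous, so its derivative vanishes almost everywhere on the set $\{t:\tht(t)=0\}$.
By \eqref{q:dtht}, that derivative equals $\|g\|_2^2>0$ almost everywhere on the same set.
The set is therefore null.
By Fubini's theorem and stationarity, $\GG(t)>0$ almost surely for each $t$.

It suffices to prove \eqref{q:tset}--\eqref{q:tmode} for $t=0$ and truncated $u$.
The field $\tilde u$ satisfies (V1) and (V2), and $\tilde u^{\ge\lambda}$ is independent of $\Theta(0)$.
By \eqref{q:corr},
\begin{equation*}
   \EV|j\cdot\tilde u_m|^2=\EV|j\cdot u_m|^2\int_0^\infty\!\!\int_0^\infty\ex^{-s-r}\,\Phi\Bigl(\frac{\chi_m|s-r|}{|m|^2}\Bigr)\dd s\dd r
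	=\Psi_m\,\EV|j\cdot u_m|^2.
\end{equation*}
Since $\Psi(x)=\int_0^\infty x^{-1}\ex^{-r/x}\Phi(r)\dd r$ for $x>0$, \eqref{q:log} shows that $|\Psi_{k-j}-\Psi_k|\le C|j|/\kappa$ for $|j|\le\kappa/2$.
Thus \eqref{q:lip} holds for $\tilde u$.
With $\Sigma_k=\EV(|\vtt_k|^2\mid u^{<\lambda})$, we obtain \eqref{q:aux3} at time $0$, with $\Psi_kB_k$ in place of $B_k$.
By \eqref{q:reg1},
\begin{equation}\label{q:tLam}
   \langle\Lambda\rangle_p\le C\sum\nolimits_\mu(\mu/\kappa)^\alpha\mu^{-2\alpha}\lesssim\omega.
\end{equation}
Together with \eqref{q:reg3}, this gives $\langle\Sigma_k-\Psi_kB_k\rangle_p\lesssim a^2\omega$.

Now apply Lemma~\ref{t:lead} conditionally on $u^{<\lambda}$, with $v=\tilde u^{\ge\lambda}$ and $f=\Theta(0)$.
By \eqref{q:reg1} and Lemma~\ref{t:trem}, we get
\begin{equation*}
   \Mom{\sum_{k\in A}\bigl(|\vtt_k|^2-\Sigma_k\bigr)}{p}\lesssim a^2(\#A)^{1/2}
   \quad\text{and}\quad
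   \mom{|\tht_k(0)|^2-|\vtt_k|^2}{p}\lesssim a^2\omega.
\end{equation*}
These three bounds prove \eqref{q:tset} and, as $\EV|\vtt_k|^2=\EV\Sigma_k$, also \eqref{q:tmode}.

The form of $\chi_k$ was used only to compare $\Psi_{k-j}$ with $\Psi_k$ for $|j|\le\kappa/2$.
If $\chi_k/|k|^2\to0$, then $\Psi_{k-j}=1+o(1)$ uniformly in this range.
Replacing $\Psi_{k-j}$ by $1$ then changes $\Sigma_k$ by at most $o(a^2)\|\gb\Theta(0)\|_2^2$, which proves the last statement.
\end{proof}

The energy estimate \eqref{q:energy} is replaced by the following smoothing bounds.

\begin{lemma}\label{t:prop}
There are random variables $R=R(t,s)$, with $\langle R\rangle_p\le C$ uniformly in $s<t$, such that for $\tau=t-s$, $q\in\{2,\infty\}$ and zero-mean $f$,
\begin{align}
   &\|\gb S(t,s)f\|_q\le R\,\tau^{-1/2}\ex^{-\tau/4}\|f\|_q,\label{q:p1}\\
   &\|\gb S(t,s)f\|_2\le R\,\tau^{-1/2-d/4}\ex^{-\tau/4}\|f\|_1,\label{q:p2}\\
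   &\|\gb S(t,s)\gb\cdot F\|_2\le R\,\tau^{-1}\ex^{-\tau/4}\|F\|_2.\label{q:p3}
\end{align}
The same bounds hold for the adjoint $S(t,s)^*$.
\end{lemma}

\begin{proof}
Since $\gb\cdot u=0$, the propagator contracts every $L^q$, and it contracts $L^2$ by the factor $\ex^{-\tau}$.
Nash's argument \cite{nash:58} uses only the energy identity, the $L^1$ contraction and the inequality $\|f\|_2^{1+2/d}\le C\|\gb f\|_2\|f\|_1^{2/d}$.
It therefore gives, with constants independent of $u$,
\begin{equation}\label{q:nash}
   \|S(t,s)f\|_2\le C\tau^{-d/4}\|f\|_1
   \quad\text{and, by duality,}\quad
   \|S(t,s)f\|_\infty\le C\tau^{-d/4}\|f\|_2.
\end{equation}
In particular $\|S(t,s)f\|_q\le C\ex^{-\tau}\|f\|_q$ for $q\in\{2,\infty\}$.

By \eqref{q:prod} and \eqref{q:heat}, summed over $\mu$,
\begin{equation*}
   \|\gb\ex^{\tau\Delta}(u(r)\cdot\gb f)\|_q\le CM(r)\,\tau^{-1+\alpha/2}\|\gb f\|_q.
\end{equation*}
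Let $\tau\le1$ and let $f$ be smooth.
Put $\bar M=\|M\|_{L^{4/\alpha}(t-1,t)}$ and $Y=\sup_{s<r\le t}(r-s)^{1/2}\|\gb S(r,s)f\|_q$.
Duhamel's formula and H\"older's inequality in time give
\begin{equation*}
   Y\le C\|f\|_q+C\bar M\tau^{\alpha/4}Y.
\end{equation*}
Hence $Y\le2C\|f\|_q$ if $\tau\le\tau_0:=\min\{1,(2C\bar M)^{-4/\alpha}\}$.
For $\tau>\tau_0$ we write $S(t,s)=S(t,t-\tau_0)S(t-\tau_0,s)$ and obtain $\|\gb S(t,s)f\|_q\le C\tau_0^{-1/2}\ex^{-\tau}\|f\|_q$.
This proves \eqref{q:p1} with $\ex^{-\tau/2}$ in place of $\ex^{-\tau/4}$ and with $R=C\tau_0^{-1/2}$, which has bounded moments.

The adjoint is the propagator for the velocity $-u(-t)$, so it obeys the same estimate.
Finally, split $S(t,s)$ at the midpoint of $[s,t]$ and use the estimate just proved on the later half.
On the earlier half, use \eqref{q:nash} to get \eqref{q:p2}, and the dual of the adjoint estimate to get \eqref{q:p3}.
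\end{proof}

We record one consequence.
Suppose that $v$ is a divergence-free field with $\|v\|_\infty\le\mu V$, whose stream matrix is bounded by $V$.
Then \eqref{q:psi}, \eqref{q:p1} and \eqref{q:p3} give
\begin{equation}\label{q:p4}
   \|\gb S(t,s)(v\cdot\gb f)\|_2\le RV\mathcal{K}_\mu(t-s)\|\gb f\|_2,
\end{equation}
where $\mathcal{K}_\mu(\tau)=\ex^{-\tau/4}\min\{\tau^{-1},\mu\tau^{-1/2}\}$.
Note that $\int_0^\infty\mathcal{K}_\mu\le C\log(2\mu)$.

\begin{lemma}\label{t:reg}
Uniformly in $s$ and $t$, both $\tht$ and $\Theta$ satisfy
\begin{align}
   &\mom{\|\gb\tht(t)\|_\infty}{p}\le C,\qquad \mom{\|\gb\tht^{\ge\mu}(t)\|_2}{p}\le C\mu^{-\alpha},\label{q:reg1}\\
   &\mom{\|\gb\tht(t)-\gb\tht(s)\|_2}{p}\le C|t-s|^{\alpha/2}.\label{q:reg2}
\end{align}
Moreover, for every power of two $\lambda\le N$,
\begin{equation}\label{q:reg3}
   \mom{\|\gb(\tht-\Theta)(t)\|_2}{p}\le C\lambda^{-\alpha}\log(2\lambda).
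\end{equation}
\end{lemma}

\begin{proof}
The first bound follows by integrating \eqref{q:p1}.
Next,
\begin{equation*}
   \LD_\mu\tht(t)=-\Delta^{-1}\LD_\mu g-\int_{-\infty}^t\ex^{(t-s)\Delta}\LD_\mu(u\cdot\gb\tht)(s)\dd s.
\end{equation*}
By \eqref{q:prod} and \eqref{q:heat}, $\langle\|\gb\LD_\mu\tht\|_2\rangle_p\le C\mu^{-\alpha}$, and summing gives the second bound.
The equation then yields $\langle\|\dy_t\gb\LD_\mu\tht\|_2\rangle_p\le C\mu^{2-\alpha}$.
The left-hand side of \eqref{q:reg2} is thus at most $C\sum_\mu\mu^{-\alpha}\min\{1,|t-s|\mu^2\}\le C|t-s|^{\alpha/2}$.
The same arguments apply to $\Theta$.
Finally,
\begin{equation*}
   (\tht-\Theta)(t)=-\sum_{\mu\ge\lambda}\int_{-\infty}^tS(t,s)\bigl(\Proj_{\mu,2\mu}u\cdot\gb\Theta\bigr)(s)\dd s.
\end{equation*}
By \eqref{q:Mu}, we can apply \eqref{q:p4} to each term with $V=CM(s)\mu^{-\alpha}$.
This gives \eqref{q:reg3}.
\end{proof}

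\begin{lemma}\label{t:trem}
For $\kappa\le|k|<2\kappa$ we have $\mom{\tht_k(0)-\vtt_k}{p}\lesssim a\omega$.
\end{lemma}

\begin{proof}
We follow the three steps of Lemma~\ref{t:rem}.

{\em Step 1: phase averages.}
Let $f=f^{<\lambda}$ be deterministic, let $s<0$, and put $w(t)=S(t,s)f$.
Define $w^y$ and $w^{(n)}$ as before, by translating $u^{<\lambda}$ and the initial value $f$.
Then \eqref{q:shift} holds at each time, and
\begin{equation*}
   w^{(n)}(t)=S(t,s)\dy^nf-\sum_{i=1}^n\binom ni\int_s^tS(t,r)\bigl(\dy^iu^{<\lambda}\cdot\gb w^{(n-i)}\bigr)(r)\dd r.
\end{equation*}
Apply \eqref{q:p1} to the first term, and \eqref{q:p4} with $\mu=\lambda$ and $V=CM(r)\lambda^{i-\alpha}$ to the others.
By induction, $\langle\|\gb w^{(n)}(t)\|_2\rangle_p\le C\lambda^n\|f\|_2\,\mathcal{H}_n(t-s)$ for every $p$, where
\begin{equation*}
   \mathcal{H}_0(\tau)=\tau^{-1/2}\ex^{-\tau/4},\qquad
   \mathcal{H}_n=\mathcal{H}_0+\lambda^{-\alpha}\mathcal{K}_\lambda*(\mathcal{H}_0+\dots+\mathcal{H}_{n-1}).
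\end{equation*}
These functions satisfy $\int_0^\infty\mathcal{H}_n\le C$.
By \eqref{q:shift},
\begin{equation}\label{q:tavg}
   \mom{\EV'(S(0,s)f)_k}{p}\le C\kappa^{-n\delta}\|f\|_2\,\mathcal{H}_n(-s).
\end{equation}

{\em Step 2: the adjoint solution.}
For $s<0$ let $\zeta(s)=S(0,s)^*e_k$ and $\tilde\zeta(s)=\zeta(s)-\ex^{s|k|^2}e_k$.
Then $(S(0,s)f)_k=(f,\zeta(s))$, and
\begin{equation}\label{q:tsens}
   \frac{\dy(S(0,s)f)_k}{\dy\phi_m}=-\int_s^0\!\int\frac{\dy u(r)}{\dy\phi_m}\cdot\bar\zeta(r)\,\gb S(r,s)f\dd x\dd r.
\end{equation}
We now put $Z_p=\int_{-\infty}^0\langle\|\tilde\zeta(s)\|_*\rangle_p\dd s$, with $p\ge d/\delta$, and prove \eqref{q:Z} for this quantity.
Note that $\int_{-\infty}^0\langle\|\zeta(s)\|_*\rangle_p\dd s\lesssim\kappa^{-2}+Z_p$.
Duhamel's formula gives
\begin{equation*}
   \tilde\zeta(s)=\LQ_\lambda\zeta(s)+\sum_{\mu\ge\lambda}\int_s^0\ex^{(r-s)\Delta}\LD_\mu(u\cdot\gb\zeta)(r)\dd r.
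\end{equation*}
By \eqref{q:prod} and \eqref{q:heat}, the integrand has $\|\cdot\|_*$ norm at most
\begin{equation*}
   CM(r)\,\mu^{2-\alpha}\ex^{-\sigma(r-s)\mu^2}\|\zeta(r)\|_*.
\end{equation*}
After integration in $s$, the sum therefore contributes $\lesssim\omega(\kappa^{-2}+Z_{2p})$ to $Z_p$.

For the low modes we have $\overline{\LQ_\lambda\zeta(s,x)}=(S(0,s)K_x)_k$, with $\|K_x\|_1\le C$ and $\|K_x\|_2\le C\lambda^{d/2}$.
By \eqref{q:p1} and \eqref{q:p2}, $\|\gb S(r,s)K_x\|_2\le CR\,\mathcal{J}(r-s)$, where
\begin{equation*}
   \mathcal{J}(\tau)=\tau^{-1/2}\ex^{-\tau/4}\min\{\lambda^{d/2},\tau^{-d/4}\}
   \quad\text{and}\quad \int_0^\infty\mathcal{J}\lesssim\kappa^{d/2-1}.
\end{equation*}
We apply \eqref{q:bessel} under the time integral in \eqref{q:tsens}, using Minkowski's inequality.
Then \eqref{q:poin}, \eqref{q:tavg} and Bernstein's inequality give
\begin{equation*}
   \mom{\|\LQ_\lambda\zeta(s)\|_*}{p}\lesssim b\int_s^0\mom{\|\zeta(r)\|_\infty}{2p}\,\mathcal{J}(r-s)\dd r+C\kappa^{d/2-n\delta}\mathcal{H}_n(-s).
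\end{equation*}
Integrating in $s$, taking $n$ large and using $b\kappa^{d/2-1}\le\omega$, we recover \eqref{q:boot}.
The adjoint form of \eqref{q:p1} with $q=\infty$ gives the initial bound $Z_p\le C$.
Iteration then yields $Z_p\lesssim\omega\kappa^{-2}$.

{\em Step 3: conclusion.}
Let
\begin{equation*}
   \vtt'_k=-\int_{-\infty}^0\ex^{r|k|^2}\bigl(u^{\ge\lambda}(r)\cdot\gb\Theta(0)\bigr)_k\dd r,
\end{equation*}
so that $\EV'\vtt'_k=0$.
Integrate \eqref{q:tsens} over $s$ with $f=g$, and subtract the corresponding derivative of $\vtt'_k$.
By \eqref{q:bessel},
\begin{equation*}\begin{aligned}
   |\dy_\phi(\tht_k(0)-\vtt'_k)|\le\sqrt2\int_{-\infty}^0u_*(r)\Bigl(&\|\tilde\zeta(r)\|_\infty\|\gb\tht(r)\|_2\\
	&+\ex^{r|k|^2}\|\gb\tht(r)-\gb\Theta(0)\|_2\Bigr)\dd r.
\end{aligned}\end{equation*}
By Step~2 and Lemma~\ref{t:reg}, the right-hand side has moments
\begin{equation*}
   \lesssim b\,\omega\kappa^{-2}+b\int_{-\infty}^0\ex^{r\kappa^2}\bigl(|r|^{\alpha/2}+\omega\bigr)\dd r\lesssim a\omega.
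\end{equation*}
By \eqref{q:tavg}, the moments of $\EV'\tht_k(0)$ are at most $C\kappa^{-n\delta}$ for every $n$.
Hence \eqref{q:poin} gives $\langle\tht_k(0)-\vtt'_k\rangle_p\lesssim a\omega$.

It remains to compare $\vtt'_k$ with $\vtt_k$.
By \eqref{q:utilde},
\begin{equation*}
   \vtt'_k-\vtt_k=-\im|k|^{-2}\sum_{|m|\ge\lambda}\Theta_{k-m}(0)\,(k-m)\cdot W_m,
\end{equation*}
where
\begin{equation*}
   W_m=\int_{-\infty}^0\bigl(|k|^2\ex^{r|k|^2}-|m|^2\ex^{r|m|^2}\bigr)u_m(r)\dd r.
\end{equation*}
The pairs $(W_m,W_{-m})$ are centred, mutually independent and independent of $\Theta$.
By \eqref{q:log}, $\langle W_m\rangle_p\lesssim b\min\{1,|k-m|/\kappa\}$.
Applying \eqref{q:mz} conditionally on $\Theta$, and then \eqref{q:reg1}, we obtain
\begin{equation*}
   \mom{\vtt'_k-\vtt_k}{p}\lesssim a\sum\nolimits_\mu\min\{1,\mu/\kappa\}\,\mu^{-\alpha}\lesssim a\omega.\qedhere
\end{equation*}
\end{proof}

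\section*{Appendix: Bounds on the Velocity and the Phases}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the following standard facts; see \cite[Lemmas 2.1 and 2.4]{bcd:11}, whose proofs transfer to $\Tor^d$ by Poisson summation.
The operators $\LQ_\mu$ and $\LD_\mu$ are bounded on every $L^q$, uniformly in $\mu$.
If $f$ has frequencies $|k|\le2\mu$, Bernstein's inequalities state that $\|\gb^nf\|_q\le C\mu^n\|f\|_q$ and $\|f\|_\infty\le C\mu^{d/p}\|f\|_p$.
For some $\sigma>0$,
\begin{equation}\label{q:heat}
   \|\ex^{\tau\Delta}\LD_\mu f\|_q\le C\ex^{-\sigma\tau\mu^2}\|\LD_\mu f\|_q,
   \qquad \|\Delta^{-1}\LD_\mu f\|_q\le C\mu^{-2}\|\LD_\mu f\|_q.
\end{equation}

To prove \eqref{q:Mu}--\eqref{q:ustar}, define
\begin{equation*}\begin{aligned}
   M=1+U^{-1}\sup\nolimits_\mu\mu^{-\delta}\Bigl\{&\mu^h\|\Proj_{\mu,2\mu}u\|_\infty+\mu^{h+1}\|\Proj_{\mu,2\mu}\psi\|_\infty\\
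	&+\mu^{h+d/2}\max_{\mu\le|m|<2\mu}|u_m|\Bigr\}.
\end{aligned}\end{equation*}
For each $x$, (V1), (V2) and \eqref{q:mz} give $\langle\Proj_{\mu,2\mu}u(x)\rangle_p\le CU\mu^{-h}$ and $\langle\Proj_{\mu,2\mu}\psi(x)\rangle_p\le CU\mu^{-h-1}$.
We bound the two sup norms by Bernstein's inequality and Fubini's theorem, and the maximum by the $\ell^p$ sum.
The expression in braces then has $\langle\cdot\rangle_p\le CU\mu^{d/p}$.
For $p>d/\delta$ we can sum over $\mu$, which gives $\langle M\rangle_p\le C$.
Truncating $u$ at a power of two only removes terms from the supremum.

Since $h+1-\delta\ge\alpha$, we have
\begin{equation*}
   \mu^{-1}\|\Proj_{\mu,2\mu}u\|_\infty+\|\Proj_{\mu,2\mu}\psi\|_\infty\le UM\mu^{-\alpha}.
\end{equation*}
As $0<\alpha<1$, summing geometric series gives \eqref{q:Mu}.
Since $h+d/2>\delta$, we have $u_*\le UM\lambda^{\delta-h-d/2}$, which is \eqref{q:ustar}.
Finally, \eqref{q:prod} follows from \eqref{q:Mu} and the splitting
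\begin{equation*}
   \LD_\mu(u\cdot\gb f)=\LD_\mu(u^{<\mu}\cdot\gb f)+\LD_\mu\gb\cdot(\psi^{\ge\mu}\gb f).
\end{equation*}

For \eqref{q:poin}, we may assume that $\EV'X=0$.
It suffices to prove $\EV'|X|^p\le C\,\EV'|\dy_\phi X|^p$, with $C$ independent of the number of phases.
For $p=2$ this holds with $C=1$, by Fourier series in the phases.
For $p>2$, the case $p=2$ applied to $|X|^{p/2}$ gives
\begin{equation*}
   \EV'|X|^p\le\bigl(\EV'|X|^{p/2}\bigr)^2+\tfrac14p^2\,\EV'\bigl(|X|^{p-2}|\dy_\phi X|^2\bigr).
\end{equation*}
By Young's inequality, the last term is at most $\frac12\EV'|X|^p+C\,\EV'|\dy_\phi X|^p$.
The first term is controlled by the inequality with exponent $\max\{2,p/2\}$, so the result follows by induction.

\end{document}
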